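\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of the asymptotic normality of the QMLE\\
for multidimensional causal processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Bardet and
Wintenberger on the strong consistency and asymptotic normality of the Gaussian
Quasi-Maximum Likelihood Estimator (QMLE) for causal processes. An identity
obtained by completing a square replaces the uniform estimates on the gradient
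and the Hessian of the quasi-likelihood. The moment conditions are unchanged and
fewer decay conditions are needed. In the multivariate case the lower bound on
the conditional covariance is placed on its eigenvalues, as the original proof
requires. An example shows that the theorem is false if only the determinant is
bounded below.
\end{abstract}

\section{Introduction}
Consider an $\R^m$-valued stationary time series solving
\begin{equation}\label{model}
X_t=M_{\theta_0}(X_{t-1},X_{t-2},\ldots)\,\xi_t
+f_{\theta_0}(X_{t-1},X_{t-2},\ldots),\qquad t\in\Z,
\end{equation}
where the $\xi_t\in\R^p$ are independent and identically distributed, with
$\E\xi_0=0$ and $\E\xi_0\xi_0'=I_p$. The ARCH($\infty$), GARCH, TARCH and
nonlinear AR($\infty$) models are of this type. Put
$H_\theta=M_\theta M_\theta'$, $\eta_\theta=(f_\theta,H_\theta)$ and
\[
\varphi(x;f,H)=(x-f)'H^{-1}(x-f)+\log\det H .
\]
Only $X_1,\ldots,X_n$ are observed, so the missing past is replaced by a fixed,
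finitely supported sequence $u$. Given a compact set $\Theta\subset\R^d$, the
QMLE $\widehat\theta_n$ is any measurable minimizer over $\Theta$ of
\[
\sum_{t=1}^n\widehat q_t(\theta),\qquad
\widehat q_t(\theta)=\varphi\big(X_t;\eta_\theta(X_{t-1},\ldots,X_1,u)\big).
\]

Bardet and Wintenberger \cite{BW} obtain strong consistency from two moments and
asymptotic normality from four.\footnote{All references to \cite{BW} are to its
arXiv version.} They follow the scheme of Straumann and Mikosch \cite{SM}. First
$\widehat q_t$ is compared with its stationary version, uniformly in $\theta$,
through fractional moments and Kronecker's lemma. Then the gradient and the
Hessian are computed, the Hessian is bounded uniformly, and the uniform
comparison is repeated for the gradient. This is delicate, since the direct bound
on the Hessian contains $\|\partial H_\theta\|^2\|X_t-f_\theta\|^2$, which has
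degree six in the data. Extensions to time-varying parameters, with faster decay
of the memory, are due to Bardet, Doukhan and Wintenberger \cite{BDW} and, under
six moments, to Gao {\it et al.} \cite{GPWY}. For results that exploit the
special form of ARCH($\infty$) models, see Robinson and Zaffaroni \cite{RZ} and
Hafner and Preminger \cite{HP}.

The idea of this note is to expand the contrast in the pair $(f,H)$ rather than
the score in $\theta$. If the true conditional mean and covariance are moved by
an increment $\Delta$, small or not, then $\varphi(X_t;\cdot)$ changes by exactly
\[
\text{a centred linear form in }\Delta\ +\
\text{a quadratic term bounded by }C(1+\|\xi_t\|^2)\|\Delta\|^2 .
\]
The increments we need depend only on the past, so they are independent of
$\xi_t$. The error in $\theta$ and the error due to the missing past are two
summands of $\Delta$, and the second is needed at the single point $\theta_0$.
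The problem then looks like nonlinear least squares. No derivative of the
contrast is ever computed away from $\theta_0$.

The other ingredients are classical. Averages with a growing past are handled by
the argument of Maker \cite{Maker} and Breiman \cite{Breiman}. Identification is
as in Jeantheau \cite{Jeantheau}, and the passage from a quadratic expansion to
the limit law is as in Pollard \cite{Pollard}. These arguments are written out
below. The only limit theorems quoted are Birkhoff's ergodic theorem and
Billingsley's central limit theorem for martingales.

Section~\ref{sec:ass} lists the assumptions and Section~\ref{sec:res} states the
results. Two points of the multivariate statement in \cite{BW} have to be
corrected, see Remarks~\ref{rem:A2} and~\ref{rem:FG}. Section~\ref{sec:ex} gives
examples and Section~\ref{sec:proofs} the proofs.

\section{Notation and assumptions}\label{sec:ass}
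We use the following conventions.
\begin{itemize}
\item Vectors carry the Euclidean norm, matrices and multilinear maps the
operator norm, and pairs the sum of the norms. We write
$\|g\|_K=\sup_{\theta\in K}\|g(\theta)\|$ and $\|Y\|_r=(\E\|Y\|^r)^{1/r}$.
\item The symbol $\partial$ is the derivative in $\theta$, $\succeq$ is the order
of symmetric matrices, and $C$ is a constant that may change from line to line.
\item We work on the canonical space of $(\xi_t)$, with
$\F_t=\sigma(\xi_s,\,s\le t)$ and the ergodic shift $T$ given by
$\xi_t\circ T=\xi_{t+1}$.
\item The Borel maps $f_\theta$ and $M_\theta$ are defined on finitely supported
sequences in $\R^m$. Their value at an infinite sequence means the limit of their
values at its truncations.
\end{itemize}

\subsection{The parameter sets $\Theta(r)$ and $\widetilde\Theta(r)$}
We say that a map $\Psi$ \emph{has coefficients} $(a_j)$ if, for all finitely
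supported $x$ and $y$,
\begin{equation}\label{lip}
\|\Psi(x)-\Psi(y)\|\le\sum_{j\ge1}a_j\|x_j-y_j\| .
\end{equation}
For $H_\theta$ and its derivatives, read $\|x_jx_j'-y_jy_j'\|$ in place of
$\|x_j-y_j\|$. Denote by $\alpha_j(\Psi,\theta)$ the coefficients of
$\Psi_\theta$. For $r\ge2$ with $\|\xi_0\|_r<\infty$, let
\[
\Theta(r)=\Big\{\theta:\ \sum_j\alpha_j(f,\theta)
+\|\xi_0\|_r\sum_j\alpha_j(M,\theta)<1\Big\}.
\]
In the \emph{scalar volatility case}, where $m=p=1$, $f\equiv0$ and $M=\sqrt H$,
all our results also hold with $\Theta(r)$ replaced by
\[
\widetilde\Theta(r)=\Big\{\theta:\ \|\xi_0\|_r^2\sum_j\alpha_j(H,\theta)<1\Big\}.
\]
The next result is due to Doukhan and Wintenberger \cite{DW}. It defines the
stationary solution $X$ used throughout, and we include its proof for
completeness.

\begin{Proposition}\label{prop:ex}
If $\theta_0\in\Theta(r)$, then \eqref{model} has exactly one solution of the form
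$X_t=X_0\circ T^t$ with $X_0\in\LL^r(\F_0)$.
\end{Proposition}

\subsection{Uniform assumptions on $\Theta$}
For each $x$, we suppose $f_\theta(x)$ and $M_\theta(x)$ continuous in
$\theta\in\Theta$. Below, $\Psi$ is $f$, $M$ or $H$.
\begin{description}
\item[(A1($\Psi$))] The numbers
$\alpha_j(\Psi)=\sup_{\theta\in\Theta}\alpha_j(\Psi,\theta)$ are summable.
\item[(A2)] For some $\lambda>0$, $H_\theta(x)\succeq\lambda I_m$ for all
$\theta\in\Theta$ and all $x$.
\item[(A3($\Psi$))] Each map $\theta\mapsto\Psi_\theta(x)$ is of class
$\mathcal C^2$, and $\partial\Psi_\theta$ and $\partial^2\Psi_\theta$ have
summable coefficients that do not depend on $\theta\in\Theta$.
\end{description}
We write {\bf (A1)} for ``(A1($f$)), and (A1($M$)) or (A1($H$))'', and similarly
{\bf (A3)}. Accordingly, $\alpha_j$ stands for $\alpha_j(f)+\alpha_j(M)$ or for
$\alpha_j(f)+\alpha_j(H)$.

\begin{Remark}\label{rem:A2}
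In \cite{BW}, condition (A2) is printed as
\begin{equation}\label{det}
\det H_\theta(x)\ge\underline H>0 .
\end{equation}
Lemma~1 there infers $\|H_\theta^{-1}\|\le\underline H^{-1/m}$, which is an
eigenvalue bound, and both theorems are derived from it. The inference is valid
for $m=1$ but not for $m\ge2$. No other proof can avoid this point:
Proposition~\ref{prop:cex} shows that both theorems are false under \eqref{det}
alone. We therefore assume the eigenvalue bound, as is done in \cite{GPWY}.
Remark~\ref{rem:det} shows that \eqref{det} does suffice when more moments are
available.
\end{Remark}

\subsection{Identifiability and variance conditions}
Write $\Psi^t_\theta=\Psi_\theta(X_{t-1},X_{t-2},\ldots)$ and
$q_t(\theta)=\varphi(X_t;\eta_\theta^t)$. These exist by Lemma~\ref{lem:inv}.
\begin{description}
\item[(Id)] If $\theta\in\Theta$ and $\eta^0_\theta=\eta^0_{\theta_0}$ a.s., then
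$\theta=\theta_0$.
\item[(Var)] If $y\in\R^d$ and $\sum_iy_i\,\partial_i\eta^0_{\theta_0}=0$ a.s.,
then $y=0$.
\end{description}
Condition (Var) follows from its namesake in \cite{BW}, which asks for the same
property of $f$ alone or of $H$ alone.

\section{Asymptotic behavior of the QMLE}\label{sec:res}
\subsection{Invertibility}
For $k\ge0$ put $\Psi^{t,k}_\theta=\Psi_\theta(X_{t-1},\ldots,X_{t-k},u)$. The
observed quantities are then
\[
\widehat\Psi^t_\theta=\Psi^{t,t-1}_\theta=\Psi^{0,t-1}_\theta\circ T^t .
\]
Call a sequence $(g^k)_{k\ge0}$ of random continuous functions on a compact set
$K\subset\R^d$ \emph{$s$-regular} if it a.s.\ converges uniformly on $K$ and
$\sup_k\|g^k\|_K\in\LL^s$. By the Cauchy--Schwarz inequality, a product of two
$r$-regular sequences is $(r/2)$-regular.

\begin{Lemma}\label{lem:inv}
Let $\theta_0\in\Theta\cap\Theta(r)$ with $r\ge2$, and let {\bf (A1)} hold.
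\begin{enumerate}
\item On $\Theta$, the sequence $(f^{t,k})_k$ is $r$-regular and $(\eta^{t,k})_k$
is $(r/2)$-regular with limit $\eta^t$. Moreover
$\|\widehat\eta^t_{\theta_0}-\eta^t_{\theta_0}\|_{r/2}\le C\sum_{j\ge t}\alpha_j$.
\item If {\bf (A3)} holds and $B$ is a closed ball centred at $\theta_0$ in the
interior of $\Theta$, then $(\partial^i\eta^{t,k})_k$ is $(r/2)$-regular on $B$
with limit $\partial^i\eta^t$, for $i=1,2$.
\end{enumerate}
\end{Lemma}

\subsection{Strong consistency}
\begin{Theorem}\label{th:cons}
If $\theta_0\in\Theta\cap\Theta(2)$ and {\bf (A1)}, {\bf (A2)}, {\bf (Id)} hold,
then $\widehat\theta_n\to\theta_0$ a.s.
\end{Theorem}
Theorem~1 of \cite{BW} assumes in addition that $\alpha_j=O(j^{-\ell})$ with
$\ell>3/2$.

\subsection{Asymptotic normality}
\begin{Theorem}\label{th:clt}
Let $\theta_0\in\Theta(4)$ be an interior point of $\Theta$. Assume {\bf (A1)},
{\bf (A2)}, {\bf (A3)}, {\bf (Id)}, {\bf (Var)}, and $\alpha_j=O(j^{-\ell})$ for
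some $\ell>3/2$. Then the matrices
\[
F=\E\big[\partial^2q_0(\theta_0)\big],\qquad
G=\E\big[\partial q_0(\theta_0)\,\partial q_0(\theta_0)'\big]
\]
are finite, $F$ is positive definite, $\widehat\theta_n\to\theta_0$ a.s., and
\[
\sqrt n\,(\widehat\theta_n-\theta_0)\xrightarrow{\ \mathcal D\ }
\mathcal N_d\big(0,F^{-1}GF^{-1}\big).
\]
\end{Theorem}
Theorem~2 of \cite{BW} also requires a rate $O(j^{-\ell'})$, $\ell'>3/2$, for the
coefficients of the first derivatives.

\begin{Remark}\label{rem:FG}
The definitions of $F$ and $G$ are those of \cite{BW}. With
$(f,H)=\eta^0_{\theta_0}$ and $v=H^{-1}(X_0-f)$, the proof gives
\begin{align*}
\partial_iq_0(\theta_0)&=\Tr(H^{-1}\partial_iH)-v'(\partial_iH)v-2v'\partial_if,\\
F_{ij}&=\E\big[2\,\partial_if'H^{-1}\partial_jf
+\Tr(H^{-1}\partial_iH\,H^{-1}\partial_jH)\big].
\end{align*}
For $m=p=1$ and symmetric $\xi_0$, this yields the expanded formulas of \cite{BW}.
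In higher dimension those expansions should be replaced by the above. For
instance, if $f=0$, $H_\theta=\theta I_2$ and $\xi_0$ is Gaussian in $\R^2$, then
$G=4/\theta_0^2$, whereas the printed expansion gives $12/\theta_0^2$.
\end{Remark}

\section{Examples}\label{sec:ex}
\subsection{ARCH($\infty$) and related processes}
Let $f\equiv0$ and $H_\theta(x)=b_0(\theta)+\sum_{j\ge1}b_j(\theta)x_j^2$, with
continuous $b_0>0$ and $b_j\ge0$. Under (Id), Theorem~\ref{th:cons} applies as
soon as $\sum_{j\ge1}b_j(\theta_0)<1$ and $\sum_j\|b_j\|_\Theta<\infty$.

In the multivariate ARCH($\infty$), BEKK and nonlinear AR($\infty$) models one has
$H_\theta(x)\succeq H_\theta(0)$. Since $H_\theta(0)$ is continuous on the compact
set $\Theta$, conditions (A2) and \eqref{det} are equivalent for these models.

\subsection{A process with constant determinant}
The following example is not used in the proofs of the theorems. Take $m=p=13$,
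$\Theta=[-1,1]$, $\theta_0=0$ and $u=0$. Let the coordinates of $\xi_0$ be
independent and symmetric, with $\mathbb P(|\xi_0^{(i)}|>z)=(c/z)^5$ for
$z\ge c=\sqrt{3/5}$. They have variance one and a finite fourth moment. For
$\gamma>0$, put $w=w(x)=1+\gamma|x_1^{(1)}|$ and
\[
M_\theta(x)=\mathrm{diag}(1,w,\ldots,w,w^{-11}),\qquad
f_\theta(x)=\Big(0,\ldots,0,\ \theta w^{-11}
+\gamma\sum_{j\ge1}j^{-2}|x_j^{(1)}|\Big)'.
\]

\begin{Proposition}\label{prop:cex}
For small $\gamma$, this model has $\det H_\theta\equiv1$ and satisfies all the
printed hypotheses of Theorems~1 and~2 of \cite{BW}. Yet almost surely
$\widehat\theta_n=1\ne\theta_0$ for all large $n$.
\end{Proposition}

\section{Proofs}\label{sec:proofs}
\subsection{Proof of Proposition \ref{prop:ex}}
For $Y\in\LL^r(\F_0)$ write $Y_t=Y\circ T^t$. By \eqref{lip}, Minkowski's
inequality and the independence of $\xi_0$ and $\F_{-1}$, the map
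\[
Y\mapsto M_{\theta_0}(Y_{-1},Y_{-2},\ldots)\,\xi_0+f_{\theta_0}(Y_{-1},Y_{-2},\ldots)
\]
is well defined on $\LL^r(\F_0)$ and is a contraction. Its fixed point is $X_0$.
If $\theta_0\in\widetilde\Theta(r)$, then
$Y\mapsto\xi_0^2H_{\theta_0}(\sqrt{Y_{-1}},\sqrt{Y_{-2}},\ldots)$ is a contraction
of the nonnegative cone of $\LL^{r/2}(\F_0)$. Its fixed point is $X_0^2$. This
determines $X_0$ through \eqref{model}, because $H_{\theta_0}(x)$ depends only on
the $x_j^2$. \qed

\subsection{Proof of Lemma \ref{lem:inv}}
Let $\Psi_\theta$ be continuous in $\theta\in K$, with summable coefficients
$(a_j)$ that do not depend on $\theta$. Put $\kappa=2$ for $H$ and its
derivatives, and $\kappa=1$ otherwise. For $k'\ge k$, the arguments of
$\Psi^{t,k}$ and $\Psi^{t,k'}$ share their first $k$ entries, so
\[
\|\Psi^{t,k}-\Psi^{t,k'}\|_K\le
\tau_k:=\sum_{j>k}a_j\big(\|X_{t-j}\|^\kappa+2\max_i\|u_i\|^\kappa\big),
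\qquad\|\tau_k\|_{r/\kappa}\le C\sum_{j>k}a_j .
\]
As $\Psi^{t,0}$ is deterministic and $\tau_k\downarrow0$ a.s., the sequence
$(\Psi^{t,k})_k$ is $(r/\kappa)$-regular. The same bound holds if $u$ is replaced
by $0$ in $\Psi^{t,k'}$, so the limit is $\Psi^t$.

1. Apply this to $f$ and to $H$ or $M$. In the last case use $H=MM'$ and
$\|H^{t,k}-H^t\|_\Theta\le2\tau_k\sup_l\|M^{t,l}\|_\Theta$.

2. Apply it to the derivatives of $f$ and of $H$ or $M$. In the last case,
$(M^{t,k}_{\theta_0})_k$ is $r$-regular because $\theta_0\in\Theta(r)$, or because
$M=\sqrt H$ in the scalar volatility case. Integrating $\partial M^{t,k}$ along
radii shows that $(M^{t,k})_k$ is $r$-regular on $B$, and Leibniz's rule gives the
claim for $H=MM'$. By uniform convergence, the limits are the derivatives of
$\eta^t$. \qed

\subsection{Proof of Theorem \ref{th:cons}}
We use a uniform version of the Maker--Breiman theorem.

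\begin{Lemma}\label{lem:erg}
If $(g^k)$ is $1$-regular on $K$ with limit $g$, then $\E g$ is continuous and
\[
\Big\|\frac1n\sum_{t=1}^ng^{t-1}\circ T^t-\E g\Big\|_K\longrightarrow0
\quad\text{a.s.}
\]
\end{Lemma}
\begin{proof}
Continuity follows from dominated convergence. Fix $\vartheta\in K$ and
$\epsilon>0$, and let $\omega_J$ be the supremum of $\|g^k(\theta)-g(\vartheta)\|$
over $k\ge J$ and $\|\theta-\vartheta\|<1/J$. By dominated convergence,
$\E\omega_J<\epsilon$ for some $J$. Discard the first $J$ terms of the sum and
apply Birkhoff's theorem to $g(\vartheta)$ and $\omega_J$. The supremum of the
error over $\|\theta-\vartheta\|<1/J$ then has upper limit at most $2\epsilon$
a.s. Finitely many such balls cover $K$.
\end{proof}

For $H\succeq\lambda I_m$ we have
$|\varphi(x;f,H)|\le\lambda^{-1}\|x-f\|^2+m(|\log\lambda|+\|H\|)$. By
Lemma~\ref{lem:inv} and the continuity of $\varphi$, the sequence
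$g^k(\theta)=\varphi(X_0;\eta^{0,k}_\theta)$ is therefore $1$-regular. Hence, a.s.,
$n^{-1}\sum_{t\le n}\widehat q_t$ converges uniformly on $\Theta$ to the
continuous function $\E q_0$. Let $a=f^0_\theta-f^0_{\theta_0}$, and let $\mu_i>0$
be the eigenvalues of $(H^0_\theta)^{-1}H^0_{\theta_0}$. Then
\[
\E[q_0(\theta)-q_0(\theta_0)\mid\F_{-1}]
=a'(H_\theta^0)^{-1}a+\sum_{i=1}^m(\mu_i-1-\log\mu_i).
\]
This is nonnegative and vanishes only if $\eta^0_\theta=\eta^0_{\theta_0}$. By
(Id), $\theta_0$ is the only minimizer of $\E q_0$ on the compact set $\Theta$, so
$\widehat\theta_n\to\theta_0$ a.s. \qed

\subsection{Proof of Theorem \ref{th:clt}}
For a given $t$, write $(f_*,H_*)=\eta^t_{\theta_0}$ and $v=H_*^{-1}(X_t-f_*)$. On
pairs $(a,A)$, with $a\in\R^m$ and $A$ symmetric, define a linear form and, for
each $H\succeq\lambda I_m$, a quadratic form:
\begin{align*}
S_t(a,A)&=\Tr(H_*^{-1}A)-v'Av-2v'a,\\
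Q_t^H(a,A)&=(a+Av)'H^{-1}(a+Av)-\int_0^1(1-s)\Tr\big[(H_s^{-1}A)^2\big]\,ds,
\end{align*}
where $H_s=(1-s)H_*+sH$. The form $Q^H_t$ is continuous in $H$. We use the same
letter for its symmetric bilinear form.

\begin{Lemma}\label{lem:id}
For every $f\in\R^m$ and $H\succeq\lambda I_m$, with $\Delta=(f-f_*,H-H_*)$,
\begin{equation}\label{id}
\varphi(X_t;f,H)-q_t(\theta_0)=S_t(\Delta)+Q^H_t(\Delta).
\end{equation}
Moreover $\|S_t\|+\|Q_t^H\|\le N_t:=C(1+\|\xi_t\|^2)$, where $C$ depends only on
$m$ and $\lambda$, and
\begin{equation}\label{means}
\E[S_t\mid\F_{t-1}]=0,\qquad
\E[Q_t^{H_*}(a,A)\mid\F_{t-1}]=a'H_*^{-1}a+\tfrac12\Tr\big[(H_*^{-1}A)^2\big].
\end{equation}
\end{Lemma}
\begin{proof}
Write $\Delta=(a,A)$. Then $X_t-f=Hv-(a+Av)$, so
\[
(X_t-f)'H^{-1}(X_t-f)=v'H_*v-v'Av-2v'a+(a+Av)'H^{-1}(a+Av).
\]
The function $s\mapsto\log\det H_s$ has first derivative $\Tr(H_s^{-1}A)$ and
second derivative $-\Tr[(H_s^{-1}A)^2]$. Adding its Taylor formula gives
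\eqref{id}.

Next, $v=H_*^{-1}M\xi_t$ with $M=M^t_{\theta_0}$, and
$(H_*^{-1}M)(H_*^{-1}M)'=H_*^{-1}$. Hence
\[
\|v\|^2\le\|\xi_t\|^2/\lambda,\qquad\E[v\mid\F_{t-1}]=0,\qquad
\E[vv'\mid\F_{t-1}]=H_*^{-1}.
\]
The first relation and $\|H_s^{-1}\|\le1/\lambda$ give the bound. The other two
give \eqref{means}.
\end{proof}

Fix a ball $B$ as in Lemma~\ref{lem:inv}, and put
\[
U_t=\sup_k\big(\|\partial\eta^{t,k}\|_B+\|\partial^2\eta^{t,k}\|_B\big),\qquad
\varepsilon_t=\widehat\eta^t_{\theta_0}-\eta^t_{\theta_0}.
\]
Both are $\F_{t-1}$-measurable, hence independent of $N_t$. Since $r=4$,
Lemma~\ref{lem:inv} gives all the moment bounds we shall need:
\begin{equation}\label{mom}
N_t\in\LL^2,\qquad U_t\in\LL^2,\qquad\|\varepsilon_t\|_2\le Ct^{1-\ell}.
\end{equation}
Below, $S_t$ is applied to $\partial\eta$ and $\partial^2\eta$ one partial
derivative at a time.

\medskip\noindent\emph{(i) The matrices $F$ and $G$.}
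Take $(f,H)=\eta^t_\theta$ in \eqref{id} and read off the Taylor coefficients at
$\theta_0$:
\[
\partial q_t(\theta_0)=S_t(\partial\eta^t_{\theta_0}),\qquad
\partial^2_{ij}q_t(\theta_0)=S_t(\partial^2_{ij}\eta^t_{\theta_0})
+2Q_t^{H_*}(\partial_i\eta^t_{\theta_0},\partial_j\eta^t_{\theta_0}).
\]
By \eqref{mom} and independence, $F$ and $G$ are finite. For $y\in\R^d$ and
$(a,A)=\partial\eta^t_{\theta_0}y$, \eqref{means} gives
\begin{equation}\label{F}
\tfrac12y'Fy=\E\,Q^{H_*}_t(a,A)
=\E\Big[a'H_*^{-1}a+\tfrac12\Tr\big[(H_*^{-1/2}AH_*^{-1/2})^2\big]\Big].
\end{equation}
By (Var), this is positive for $y\ne0$.

\medskip\noindent\emph{(ii) Expansion of the observed contrast.}
For $\theta=\theta_0+\delta\in B$, put $Q_{t,\theta}=Q_t^{\widehat H^t_\theta}$ and
$D_{t,\theta}=\int_0^1\partial\widehat\eta^t_{\theta_0+s\delta}\,ds$, so that
$\widehat\eta^t_\theta-\eta^t_{\theta_0}=D_{t,\theta}\delta+\varepsilon_t$. Apply
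\eqref{id} to $\widehat\eta^t_\theta$ and to $\widehat\eta^t_{\theta_0}$, and
subtract:
\begin{align*}
\widehat q_t(\theta)-\widehat q_t(\theta_0)
={}&S_t(\widehat\eta^t_\theta-\widehat\eta^t_{\theta_0})
+Q_{t,\theta}(D_{t,\theta}\delta)\\
&+2Q_{t,\theta}(D_{t,\theta}\delta,\varepsilon_t)
+(Q_{t,\theta}-Q_{t,\theta_0})(\varepsilon_t).
\end{align*}
We sum each of the four terms over $1\le t\le n$.
\begin{enumerate}
\item The sequence $S_0(\partial^2\eta^{0,k})$ is dominated by $CN_0U_0$, so it is
$1$-regular, and its limit is centred. By Lemma~\ref{lem:erg},
$\|\sum_{t\le n}S_t(\partial^2\widehat\eta^t)\|_B=o(n)$ a.s. By Taylor's formula,
the first sum is, uniformly on $B$,
\[
\sqrt n\,Z_n'\delta+o(n)\|\delta\|^2,\qquad\text{where}\quad
Z_n=\frac1{\sqrt n}\sum_{t=1}^nS_t(\partial\widehat\eta^t_{\theta_0}).
\]
\item The second sum is $n\,\delta'\Gamma_n(\theta)\delta$, where $\Gamma_n$ is the
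average in Lemma~\ref{lem:erg} for the matrices $g^k(\theta)$ of the forms
\[
y\mapsto Q_0^{H^{0,k}_\theta}
\Big(\int_0^1\partial\eta^{0,k}_{\theta_0+s\delta}\,y\,ds\Big).
\]
This sequence is dominated by $N_0U_0^2$, so it is $1$-regular. Thus $\Gamma_n$
a.s.\ converges uniformly to a continuous function, whose value at $\theta_0$ is
$F/2$ by \eqref{F}.
\item The third sum is bounded by $2\|\delta\|\sum_{t\le n}N_tU_t\|\varepsilon_t\|$.
By \eqref{mom} and independence, the last sum has expectation at most
$C\sum_{t\le n}t^{1-\ell}=o(\sqrt n)$.
\item The fourth sum is bounded by
$\rho(\theta)=\sum_{t\ge1}|(Q_{t,\theta}-Q_{t,\theta_0})(\varepsilon_t)|$. This
series of continuous functions is dominated termwise by
$2\sum_tN_t\|\varepsilon_t\|^2$, whose expectation is at most
$C\sum_tt^{2-2\ell}<\infty$. So $\rho$ is a.s.\ continuous, and $\rho(\theta_0)=0$.
\end{enumerate}
Consequently, if $\theta_n=\theta_0+h_n/\sqrt n$ is any random sequence tending to
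$\theta_0$ in probability, then $\theta_n\in B$ with probability tending to one,
and
\begin{equation}\label{laq}
\sum_{t=1}^n\big(\widehat q_t(\theta_n)-\widehat q_t(\theta_0)\big)
=Z_n'h_n+\tfrac12h_n'Fh_n+o_P(1)\,(1+\|h_n\|^2).
\end{equation}

\medskip\noindent\emph{(iii) The limit law.}
Billingsley's theorem \cite{Bill}, with the Cram\'er--Wold device, states that
stationary ergodic square integrable martingale differences $Y_t\in\R^d$ satisfy
$n^{-1/2}\sum_{t\le n}Y_t\xrightarrow{\mathcal D}\mathcal N_d(0,\E Y_0Y_0')$. It
applies to $Y_t=S_t(\partial\eta^t_{\theta_0})$. The variables
$S_t(\partial\widehat\eta^t_{\theta_0}-\partial\eta^t_{\theta_0})$ are martingale
differences too, hence orthogonal. Therefore
\[
\E\Big\|Z_n-\frac1{\sqrt n}\sum_{t=1}^nY_t\Big\|^2\le
\frac Cn\sum_{t=1}^n
\E\big\|\partial\eta^{0,t-1}_{\theta_0}-\partial\eta^0_{\theta_0}\big\|^2
\longrightarrow0,
\]
since the summands on the right tend to $0$ by dominated convergence. Thus
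$Z_n\xrightarrow{\mathcal D}\mathcal N_d(0,G)$.

Finally, put $h_n^*=-F^{-1}Z_n=O_P(1)$ and
$e_n=\sqrt n(\widehat\theta_n-\theta_0)-h_n^*$. Theorem~\ref{th:cons} gives
$\widehat\theta_n\to\theta_0$ a.s., so \eqref{laq} applies both to
$\widehat\theta_n$ and to $\theta_0+h_n^*/\sqrt n$. The contrast at the first point
is at most the contrast at the second. Subtracting the two expansions, we get
\[
\tfrac12e_n'Fe_n\le o_P(1)\,(1+\|e_n\|^2).
\]
As $F$ is positive definite, $e_n\to0$ in probability. Hence
$\sqrt n(\widehat\theta_n-\theta_0)=-F^{-1}Z_n+o_P(1)$, and the theorem follows.
\qed

\begin{Remark}\label{rem:det}
With \eqref{det} in place of (A2), the two theorems hold for
$\theta_0\in\Theta(2m)$ and $\theta_0\in\Theta(4m)$ respectively. Indeed,
$1/\lambda$ may then be replaced by the $\F_{t-1}$-measurable variable
$\Lambda_t=1+\sup_k\|H^{t,k}\|_\Theta^{m-1}/\underline H$. For $r=2m$, the variable
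$\Lambda_0\sup_k\|X_0-f^{0,k}\|_\Theta^2$ is integrable by Lemma~\ref{lem:inv} and
H\"older's inequality, which is what Theorem~\ref{th:cons} needs. The bounds of
Lemma~\ref{lem:id} become $\|S_t\|\le\Lambda_tN_t$ and
$\|Q_t^H\|\le\Lambda_t^2N_t$. For $r=4m$, H\"older's inequality shows that
$\Lambda_tU_t$ and $\Lambda_t\varepsilon_t$ satisfy \eqref{mom}, and steps
(i)--(iii) apply with these in place of $U_t$ and $\varepsilon_t$ in the estimates.
\end{Remark}

\subsection{Proof of Proposition \ref{prop:cex}}
We may take $\alpha_j(f)=12\gamma j^{-2}$, $\alpha_1(M)=11\gamma$ and
$\alpha_j(M)=0$ for $j\ge2$. So $\Theta\subset\Theta(4)\subset\Theta(2)$ for small
$\gamma$. The only nonzero derivative in $\theta$ is
$\partial f_\theta=(0,\ldots,0,w^{-11})'$. It is a Lipschitz function of $x_1$
alone and never vanishes. This gives (A3) with any rate of decay, (Id) and (Var).

Here $X_t^{(1)}=\xi_t^{(1)}$. For $t\ge2$, put
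\[
w_t=1+\gamma|\xi^{(1)}_{t-1}|,\qquad
b_t=\gamma\sum_{j\ge t}j^{-2}|\xi^{(1)}_{t-j}|\ \ge\ \gamma c/t .
\]
Up to terms free of $\theta$, we have $\widehat q_t(\theta)=(V_t-\theta)^2$, where
$V_1=X_1^{(13)}$ and $V_t=\xi_t^{(13)}+w_t^{11}b_t$ for $t\ge2$. So
$\widehat\theta_n$ is the point of $[-1,1]$ nearest to
\[
\frac1n\sum_{t=1}^nV_t\ \ge\ o(1)+\gamma^{12}c\,n^{-2}\max_{1\le t<n}|\xi_t^{(1)}|^{11}
\qquad\text{a.s.}
\]
The probability that $\max_{1\le t<n}|\xi_t^{(1)}|\le n^{0.19}$ is at most
$\exp(-c^5(n-1)n^{-0.95})$, which is summable. Since $11\times0.19>2$, the
Borel--Cantelli lemma shows that the average tends to $+\infty$ a.s. \qed

\end{document}
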